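\documentclass[11pt,tbtags,reqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[square,comma,numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vd}{\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bayesian sequential estimation for the drift\\ of a Wiener process under convex loss}
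\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The unknown drift of a Wiener process is to be estimated sequentially, with a convex loss $\ell$ for the error and a constant charge for observation time. For the quadratic loss, Ekstr\"om, Karatzas and Vaicenavicius showed that the continuation region contracts in time when the Bayes estimate is taken as the state. We prove this for every prior and every convex loss whose slope $|\ell'|$ is log-concave on either side of its minimum. The absolute error, all powers $|z|^p$ with $p\ge1$, and the quantile, Huber and LINEX losses are included. The proof applies to all one-parameter exponential families, in discrete or continuous time, and gives a sharp bound for the decay of the value of further observation. The condition on the loss is optimal in two senses. In the Wiener model, contraction fails for some loss with any prescribed differentiable branch that violates the condition. And for a fixed differentiable loss, the condition is equivalent to contraction in all exponential families and for all horizons.
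\end{abstract}

\section{Introduction}

Suppose that information about an unknown quantity is sold by the minute, and that an estimate must be announced when the purchase ends. Two observers began with the same beliefs and now hold the same estimate, but one has been watching for longer. If it is optimal for the newcomer to stop, is it optimal for the veteran as well? The answer turns out to depend on how errors are penalized.

To be specific, let $X$ be a random variable with prior distribution $\mu$, let $W$ be an independent Wiener process, and suppose that we observe
\begin{equation}\label{E:Y}
Y(t)=Xt+W(t),\qquad 0\le t<\infty .
\end{equation}
A \emph{rule} $(\tau,D)$ consists of a stopping time $\tau$ of the observations and a real-valued decision $D$ based on what has been seen up to $\tau$. Given a convex loss function $\ell$ and a constant $c>0$, we seek to minimize
\begin{equation}\label{E:cost}
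\E\big[\ell(X-D)+c\tau\big]
\end{equation}
over all rules. Let $-v(t,x)\ge0$ be the largest net saving that further observation can bring at time $t$, when the current Bayes estimate is $x$. The continuation region is the set $\{v<0\}$.

For $\ell(z)=z^2$ and priors with sub-Gaussian tails, Ekstr\"om, Karatzas and Vaicenavicius \cite[Corollary 5.2]{EKV} proved that $v(\cdot,x)$ is non-decreasing, so that the continuation region contracts. The corresponding result for testing the sign of $X$ is due to Ekstr\"om and Vaicenavicius \cite{EV}, who left other loss functions as an open problem. Ekstr\"om and Wang \cite{EW} studied the testing problem in exponential families. Recently, Bayraktar and Wang \cite{BW} proved a convex order theorem for such families, which yields monotonicity in time whenever the decision depends on the posterior only through the mean of one monotone function of $X$. For a related result on bandits, see Yu \cite{Yu}.

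All these stopping problems reduce to a single conditional expectation, which is a martingale. That reduction is already lost for the absolute error $\ell(z)=|z|$. The Bayes estimate is then the posterior median, which in general is not a martingale, and the Bayes risk involves the whole posterior distribution.

We show that contraction nevertheless holds whenever $|\ell'|$ is log-concave on either side of the minimum of $\ell$. More precisely, let $m(t,x)$ be the posterior mean of $|\ell'(X-x)|$. Then, for every prior with finite expected loss,
\begin{equation}\label{E:main}
v(t_2,x)\ \ge\ \frac{m(t_2,x)}{m(t_1,x)}\;v(t_1,x)\ \ge\ v(t_1,x),\qquad t_1\le t_2 .
\end{equation}
The first inequality appears to be new even for the quadratic loss. The idea of the proof is to fix $x$ and to weight the prior by $|\ell'(\,\cdot-x)|$. The Bayes estimate equals $x$ exactly when the weighted posterior has equal mass on the two sides of $x$. Thus each level curve of the estimate is a level curve of a martingale, although the martingale and the underlying measure both depend on $x$.

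\medskip
\noindent{\bf Preview:}
Section~\ref{sec2} describes the loss functions and places \eqref{E:Y} within the class of exponential families. In Section~\ref{sec3} we formulate the stopping problem and introduce an ordering of weighted posteriors. Section~\ref{sec4} contains the main result, a comparison theorem for priors, from which we deduce \eqref{E:main}, bounds by two-point priors, and a deadline valid for all log-concave priors. Two converse theorems are proved in Section~\ref{sec5}; the first shows in particular that convexity of the loss is not enough, even in the model \eqref{E:Y}. Section~\ref{sec6} shows that contraction fails for a two-dimensional drift, already under quadratic loss.

\section{Preliminaries on the observations and the loss}\label{sec2}

\subsection{The observation model}

Let the time set $\T$ be $[0,\infty)$ or $\{0,1,2,\dots\}$. Under a reference probability $\Q$, let $Y$ be a non-deterministic L\'evy process or random walk with $Y(0)=0$, defined on its canonical space, with right-continuous natural filtration $\{\F(t)\}$. The function $B(\theta):=\log\E^{\Q}[e^{\theta Y(1)}]$ is strictly convex on the interval where it is finite.

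Let $I$ be an open interval, and let $h:I\to\{B<\infty\}$ be continuous and strictly increasing. The unknown $X$ takes values in $I$. Given $X=u$, the law of $Y$ is the measure $\PP_u$ whose density with respect to $\Q$ on $\F(t)$ is
\[
L_u(t):=\exp\big\{h(u)Y(t)-tB(h(u))\big\}.
\]
We call these data a \emph{model}. The \emph{Wiener model} \eqref{E:Y} has $I=\R$, $h(u)=u$ and $B(\theta)=\theta^2/2$. Other examples are a Poisson process with unknown intensity and Bernoulli trials with unknown success probability.

For $u<u'$ the ratio $L_{u'}(t)/L_u(t)$ increases with $Y(t)$. Hence, for bounded non-decreasing $g$,
\begin{equation}\label{E:mlr}
u\mapsto\E_u\big[g(Y(t))\big]\quad\text{is non-decreasing.}
\end{equation}
By Bayes' formula, the posterior distribution at time $t$ is $\mu_{t,Y(t)}$, where
\begin{equation}\label{E:post}
\mu_{t,y}(\vd u):=\frac{\exp\{h(u)y-tB(h(u))\}\,\mu(\vd u)}{\int_I\exp\{h(w)y-tB(h(w))\}\,\mu(\vd w)} .
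\end{equation}

\subsection{Loss functions and Bayes estimates}

By a \emph{loss function} we mean a convex function $\ell:\R\to[0,\infty)$ with $\ell(0)=0$ and $\ell(\pm\infty)=\infty$. Its zero set is an interval $[\alpha,\beta]$, usually $\{0\}$. The following condition is in force in Sections~\ref{sec3} and~\ref{sec4}.

\begin{assump}\label{ass}
On each of the half-lines $(-\infty,\alpha)$ and $(\beta,\infty)$, the function $\ell$ is differentiable and $\log|\ell'|$ is concave.
\end{assump}

The assumption holds for
\[
a(z^+)^p+b(z^-)^q\qquad(a,b>0,\quad p,q\ge1),
\]
and thus for the power, quantile and expectile losses. It also holds for Huber's loss, for the LINEX loss $e^z-1-z$, for $\log\cosh z$, and for $(|z|-\eps)^+$. It holds for $z^2+z^4$, but not for $z^2+z^6$.

Let $\M$ be the set of non-zero finite measures $\lambda$ on $I$ such that
\[
R(\lambda,d):=\int_I\ell(u-d)\,\lambda(\vd u)<\infty\qquad\text{for all }d\in\R .
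\]
By convexity it suffices to check this for integer $d$. A \emph{prior} is a probability measure in $\M$; no further integrability is imposed. Given a prior $\mu$, we call $(t,y)\in\T\times\R$ a \emph{state} if \eqref{E:post} defines a member of $\M$. For fixed $t$, the values of $y$ with this property form an interval, which contains $Y(t)$ almost surely. The interval is all of $\R$ if $\mu$ has compact support in $I$, and also in the Wiener model when $t>0$.

Fix a function $\psi$ such that $\psi(z)$ is a subgradient of $\ell$ at $z$, for every $z$. It is non-decreasing, and $|\psi(z)|\le\ell(z+1)+\ell(z-1)$. We say that $\lambda\in\M$ \emph{has estimate $x$} if
\begin{equation}\label{E:est}
\int_I\psi(u-x)\,\lambda(\vd u)=0 .
\end{equation}
Such an $x$ minimizes $R(\lambda,\cdot)$, by the subgradient inequality.

\begin{remark}
If $\ell$ is differentiable, or if $\lambda$ has no atoms, then \eqref{E:est} says exactly that $x$ is a Bayes estimate. In the remaining cases, a Bayes estimate satisfies \eqref{E:est} for a suitable choice of $\psi$ at the kinks of $\ell$. For the absolute error, the value $\psi(0)$ records how an atom at the median is divided between the two halves of $\lambda$. Our results hold for every choice of $\psi$.
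\end{remark}

With $x\in\R$ fixed, we write $\varphi(u):=\psi(u-x)$ and divide $I$ into the consecutive intervals
\[
I_-:=\{\varphi<0\},\qquad I_0:=\{\varphi=0\},\qquad I_+:=\{\varphi>0\}.
\]
For $\lambda\in\M$ we set
\begin{equation}\label{E:mpi}
m(\lambda):=\int_I|\varphi|\ud\lambda,\qquad
\pi(\lambda):=\frac1{m(\lambda)}\int_I\varphi^+\ud\lambda\quad\text{if }m(\lambda)>0 .
\end{equation}
Thus a measure with $m(\lambda)>0$ has estimate $x$ if and only if $\pi(\lambda)=1/2$.

\begin{lemma}\label{L:pi}
Let the prior $\mu$ charge both $I_-$ and $I_+$, and fix $t$. Then $y\mapsto\pi(\mu_{t,y})$ is strictly increasing. If $(t,y)$ is a state for every $y\in\R$, this map is onto $(0,1)$.
\end{lemma}

\begin{proof}
Choose $u_0$ with $\sup I_-\le u_0\le\inf I_+$, and put $g:=h-h(u_0)$. Then
\[
\frac{\pi(\mu_{t,y})}{1-\pi(\mu_{t,y})}
=\frac{\int_{I_+}|\varphi|\,e^{gy-tB(h)}\ud\mu}{\int_{I_-}|\varphi|\,e^{gy-tB(h)}\ud\mu}.
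\]
We have $g\ge0$ on $I_+$ and $g\le0$ on $I_-$, with strict inequality throughout at least one of these sets. The ratio is therefore strictly increasing. When it is defined on all of $\R$, it is continuous and has limits $0$ at $-\infty$ and $\infty$ at $+\infty$, by dominated and monotone convergence.
\end{proof}

\section{Optimal stopping}\label{sec3}

\subsection{Markovian framework}

We allow a bound $T\in\T\cup\{\infty\}$ on the remaining observation time; the problem \eqref{E:cost} has $T=\infty$. For $\lambda\in\M$, define
\[
C_T(\lambda):=\inf_{(\tau,D):\,\tau\le T}\int_I\E_u\big[\ell(u-D)+c\tau\big]\,\lambda(\vd u),
\qquad v_T(\lambda):=C_T(\lambda)-\min_dR(\lambda,d).
\]
The function $v_T$ is non-positive and positively homogeneous. It vanishes precisely when it is optimal to stop at once. If $\lambda$ has estimate $x$, then
\begin{equation}\label{E:gain}
-v_T(\lambda)=\sup_{(\tau,D):\,\tau\le T}\int_I\E_u\big[f_D(u)-c\tau\big]\,\lambda(\vd u),
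\quad\text{where}\quad f_d(u):=\ell(u-x)-\ell(u-d).
\end{equation}

Given a prior $\mu$, we write
\[
v_T(t,x):=v_T(\mu_{t,y}),\qquad m(t,x):=m(\mu_{t,y})
\]
whenever there is a state $(t,y)$ at which $\mu_{t,y}$ has estimate $x$. By Lemma~\ref{L:pi} there is at most one such $y$, unless $\mu(I_0)=1$, in which case both quantities vanish. In the Wiener model with $\alpha=\beta=0$, such a $y$ exists for every $t>0$ and every $x$ in the interior of the convex hull of the support of $\mu$. For the quadratic loss, $v_\infty$ is the value function of \cite{EKV}.

The sets $\{v_T<0\}$ and $\{v_T=0\}$ in the $(t,x)$-plane are the continuation region and the stopping region. We say that the continuation region \emph{contracts} if $v_T(t_1,x)=0$ implies $v_T(t_2,x)=0$, whenever $t_1\le t_2$ and both values are defined.

We shall work on a grid of mesh $\delta\in\T\setminus\{0\}$. For an arbitrary $\lambda\in\M$, let $J_n(\lambda)$ be the supremum of the integral in \eqref{E:gain} over rules with $\tau\in\{0,\delta,\dots,n\delta\}$. Note that $J_n$ is positively homogeneous and that $0\le J_n(\lambda)\le R(\lambda,x)$. Let $\lambda_t$ denote the random measure $L_u(t)\lambda(\vd u)$, which lies in $\M$ almost surely. The next lemma is standard, and holds for every loss function.

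\begin{lemma}\label{L:grid}
{\rm(i)} We have $J_0(\lambda)=\sup_d\int f_d\ud\lambda$ and
\[
J_{n+1}(\lambda)=\max\Big\{J_0(\lambda),\ \E^{\Q}\big[J_n(\lambda_\delta)\big]-c\delta\,\lambda(I)\Big\}.
\]
{\rm(ii)} If $\lambda$ has estimate $x$, then $-v_T(\lambda)\ge\sup J_n(\lambda)$, the supremum being over all $n$ and $\delta$ with $n\delta\le T$. Equality holds if $\lambda$ has compact support.
\end{lemma}

\begin{proof}
For a rule on the grid, the integral in \eqref{E:gain} equals
\[
\E^{\Q}\bigg[\int f_D\ud\lambda_\tau-c\delta\sum_{k\ge0:\,k\delta<\tau}\lambda_{k\delta}(I)\bigg].
\]
Optimizing over $D$ replaces the first term by $J_0(\lambda_\tau)$. Under $\Q$ the sequence $(\lambda_{k\delta})$ is a Markov chain with respect to $\{\F(k\delta)\}$, so (i) is the usual backward induction; see \cite[Chapter 2]{Shir}.

The inequality in (ii) is clear. If $\lambda$ has compact support, we may confine $D$ to the convex hull of the support, and the loss is then bounded. Hence a rule of finite cost can be approximated by rules with bounded $\tau$. Rounding $\tau$ up to the grid costs at most $c\delta\lambda(I)$. In continuous time we let $\delta\downarrow0$, with $T/\delta$ an integer if $T<\infty$. In discrete time we take $\delta=1$, and no rounding is needed.
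\end{proof}

\subsection{An ordering of weighted posteriors}

Let $\V$ be the convex cone of Borel functions $\gamma:I\to\R$, integrable with respect to every member of $\M$, such that
\begin{equation}\label{E:cone}
\frac{\gamma}{|\varphi|}\text{ is non-increasing on }I_-,\qquad
\gamma\le0\text{ on }I_0,\qquad
\frac{\gamma}{|\varphi|}\text{ is non-decreasing on }I_+ .
\end{equation}
We write $\lambda'\preceq\lambda$ if $\int\gamma\ud\lambda'\le\int\gamma\ud\lambda$ for all $\gamma\in\V$. The key observation is that both terms of the payoff in \eqref{E:gain} lie in this cone.

\begin{lemma}\label{L:key}
The constant function $-1$ and the functions $f_d$, $d\in\R$, belong to $\V$.
\end{lemma}

\begin{proof}
The first claim follows from the monotonicity of $\psi$. For the second, we may take $x=0$. On $I_0$ we have $\ell(u)=0$, and so $f_d\le0$. On $I_+$ we have
\begin{equation}\label{E:ratio}
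\frac{f_d(u)}{\psi(u)}=\int_0^d\frac{\psi(u-s)}{\psi(u)}\ud s .
\end{equation}
Since $\psi^+(\beta)\le\psi(\beta+)$, Assumption~\ref{ass} shows that $\log\psi^+:\R\to[-\infty,\infty)$ is concave. Consequently $u\mapsto\psi^+(u-s)/\psi(u)$ is non-decreasing on $I_+$ if $s>0$, and non-increasing if $s<0$. The function $u\mapsto-\psi^-(u-s)/\psi(u)$ is non-decreasing on $I_+$, and vanishes there if $s<0$. Thus the integrand in \eqref{E:ratio} is non-decreasing in $u$ for $s>0$ and non-increasing for $s<0$. For either sign of $d$, the integral is therefore non-decreasing in $u$. The assertion on $I_-$ follows by reflection.
\end{proof}

The next three lemmas concern $\pi$, which is the posterior probability of $I_+$ under the prior proportional to $|\varphi|\mu$. They are versions of the concentration and convexity properties of posterior probabilities found in \cite[Section 3]{EV}, \cite[Lemma 3.2 and Theorem 4.1]{EW} and \cite[Section 3]{BW}. We give proofs because we must account for the set $I_0$ and wish to avoid moment conditions. The first is a sign-change argument of the kind used by Karlin and Novikoff \cite{KN}.

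\begin{lemma}\label{L:cut}
Let $\lambda$ and $\lambda'=r\lambda$ belong to $\M$, where $\{r\ge1\}$ is an interval. If $\int\varphi^{\pm}\ud\lambda'=\int\varphi^{\pm}\ud\lambda>0$ for both signs, then $\lambda'\preceq\lambda$.
\end{lemma}

\begin{proof}
Let $\gamma\in\V$ and $A:=\{r\ge1\}$. Since $\int\varphi^\pm(1-r)\ud\lambda=0$, the interval $A$ meets both $I_-$ and $I_+$. It therefore contains $I_0$, so that $\gamma(1-r)\ge0$ on $I_0$. Moreover, $I_+\cap A$ lies to the left of $I_+\setminus A$.

If $I_+\setminus A$ is empty, then $r=1$ holds $\lambda$-a.e.\ on $I_+$. Otherwise $a:=\inf_{I_+\setminus A}\gamma/\varphi$ is finite, and $(\gamma-a\varphi)(1-r)\ge0$ on $I_+$. In both cases $\int_{I_+}\gamma(1-r)\ud\lambda\ge0$. The same argument applies on $I_-$, and adding the three contributions gives the claim.
\end{proof}

For a prior $\mu$ charging both $I_-$ and $I_+$, we normalize the posteriors and index them by $\pi$:
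\[
\Lambda(t,p):=\frac{\mu_{t,y}}{m(\mu_{t,y})}\qquad\text{when }\ \pi(\mu_{t,y})=p .
\]
The integrals of $\varphi^+$ and $\varphi^-$ with respect to $\Lambda(t,p)$ are $p$ and $1-p$.

\begin{lemma}\label{L:convex}
If $\mu$ has compact support in $I$, then $p\mapsto\int\gamma\ud\Lambda(t,p)$ is convex on $(0,1)$, for all $t\in\T$ and $\gamma\in\V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:pi}, the measure $\Lambda(t,p)$ is defined for every $p\in(0,1)$. For $s\in(0,1)$, put
\[
\lambda:=s\Lambda(t,p_0)+(1-s)\Lambda(t,p_1),\qquad \lambda':=\Lambda\big(t,sp_0+(1-s)p_1\big).
\]
Then $\lambda'=r\lambda$, where $1/r=a_0e^{b_0h}+a_1e^{b_1h}$ with $a_0,a_1>0$. This is a convex function of $h$, so $\{r\ge1\}$ is an interval and Lemma~\ref{L:cut} applies.
\end{proof}

\begin{lemma}\label{L:step}
For every convex function $U:(0,1)\to[0,\infty)$ there is a family $\Gamma_U\subseteq\V$ such that
\[
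\E^{\Q}\big[m(\lambda_\delta)\,U(\pi(\lambda_\delta))\big]=\sup_{\gamma\in\Gamma_U}\int\gamma\ud\lambda
\]
for all $\lambda\in\M$ that charge both $I_-$ and $I_+$.
\end{lemma}

\begin{proof}
Let $l_1,\dots,l_k$ be supporting lines of $U$ at points $p_1<\dots<p_k$. For $i<i'$, the affine function $l_{i'}-l_i$ is non-positive at $p_i$ and non-negative at $p_{i'}$. It follows that $l_i(1)$ is non-decreasing in $i$, that $l_i(0)$ is non-increasing in $i$, and that the largest index maximizing $l_i(p)$ is non-decreasing in $p$.

For a non-decreasing map $\iota:\R\to\{1,\dots,k\}$, set
\[
\gamma(u):=\varphi^+(u)\,\E_u\big[l_{\iota(Y(\delta))}(1)\big]+\varphi^-(u)\,\E_u\big[l_{\iota(Y(\delta))}(0)\big].
\]
Then $\gamma\in\V$ by \eqref{E:mlr}. Let $\Gamma_U$ consist of all functions obtained in this way. By Fubini's theorem,
\[
\int\gamma\ud\lambda=\E^{\Q}\big[m(\lambda_\delta)\,l_{\iota(Y(\delta))}(\pi(\lambda_\delta))\big]
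\le\E^{\Q}\Big[m(\lambda_\delta)\max_i l_i(\pi(\lambda_\delta))\Big].
\]
By Lemma~\ref{L:pi}, $\pi(\lambda_\delta)$ is an increasing function of $Y(\delta)$, so some non-decreasing $\iota$ gives equality. Finally, $\max_il_i\le U$, and $\max_il_i$ increases to $U$ as the points $p_i$ exhaust a countable dense set. Monotone convergence completes the proof.
\end{proof}

\section{Structural properties}\label{sec4}

We first show that an ordering of the weighted posteriors passes to the values.

\begin{proposition}\label{P:comp}
Let the priors $\mu_1,\mu_2$ have estimate $x$ and satisfy $m(\mu_i)>0$, and let $\mu_2$ have compact support in $I$. Assume that their normalized posteriors satisfy $\Lambda_2(t,p)\preceq\Lambda_1(t,p)$ whenever $\Lambda_1(t,p)$ is defined. Then $m(\mu_2)\le m(\mu_1)$, and for every $T$ we have
\begin{equation}\label{E:comp}
v_T(\mu_2)\ \ge\ \frac{m(\mu_2)}{m(\mu_1)}\;v_T(\mu_1)\ \ge\ v_T(\mu_1).
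\end{equation}
\end{proposition}

\begin{proof}
We have $\Lambda_i(0,1/2)=\mu_i/m(\mu_i)$. Testing the ordering with $\gamma=-1$ gives $m(\mu_2)\le m(\mu_1)$, and with it the second inequality in \eqref{E:comp}.

Fix $N$ and $\delta$ with $N\delta\le T$. For $0\le n\le N$, put $t_n:=(N-n)\delta$ and
\[
U_n(p):=J_n\big(\Lambda_2(t_n,p)\big),\qquad 0<p<1 .
\]
We claim that there is a family $\Gamma_n\subseteq\V$ such that
\begin{equation}\label{E:ind}
U_n(p)=\sup_{\gamma\in\Gamma_n}\int\gamma\ud\Lambda_2(t_n,p),\qquad
J_n\big(\Lambda_1(t_n,p)\big)\ge\sup_{\gamma\in\Gamma_n}\int\gamma\ud\Lambda_1(t_n,p),
\end{equation}
the latter wherever $\Lambda_1(t_n,p)$ is defined. By Lemma~\ref{L:convex} and the assumed ordering, \eqref{E:ind} implies that
\begin{equation}\label{E:ind2}
U_n\text{ is convex},\qquad U_n(p)\le J_n\big(\Lambda_1(t_n,p)\big).
\end{equation}

For $n=0$ we take $\Gamma_0:=\{f_d:d\in\R\}$, which lies in $\V$ by Lemma~\ref{L:key}. Suppose that \eqref{E:ind} holds for some $n<N$, and let $\lambda=\Lambda_i(t_{n+1},p)$. Almost surely $\lambda_\delta=m(\lambda_\delta)\Lambda_i(t_n,\pi(\lambda_\delta))$. Homogeneity, \eqref{E:ind2} and Lemma~\ref{L:step} therefore give
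\[
\E^{\Q}\big[J_n(\lambda_\delta)\big]\ \ge\ \E^{\Q}\big[m(\lambda_\delta)\,U_n(\pi(\lambda_\delta))\big]
=\sup_{\gamma\in\Gamma_{U_n}}\int\gamma\ud\lambda,
\]
with equality if $i=2$. By Lemma~\ref{L:grid}(i), the claim holds for $n+1$ with
\[
\Gamma_{n+1}:=\Gamma_0\cup\{\gamma-c\delta:\gamma\in\Gamma_{U_n}\},
\]
and this family lies in $\V$ by Lemma~\ref{L:key}.

Taking $n=N$ and $p=1/2$ in \eqref{E:ind2}, we obtain
\[
\frac{J_N(\mu_2)}{m(\mu_2)}\le\frac{J_N(\mu_1)}{m(\mu_1)}\le\frac{-v_T(\mu_1)}{m(\mu_1)} .
\]
It remains to take the supremum over $N$ and $\delta$, using Lemma~\ref{L:grid}(ii).
\end{proof}

We say that $\mu_2$ is \emph{log-concave relative to} $\mu_1$ if
\[
\mu_2(\vd u)=e^{-K(h(u))}\mu_1(\vd u)\qquad\text{for some convex }K:\R\to(-\infty,\infty].
\]
This order was studied by Whitt \cite{Whitt}, and was used to compare priors in bandit problems by Yu \cite{Yu}. It takes the place here of the ordering of variance functions in \cite[Theorem 5.1]{EKV}, which is tied to the quadratic loss.

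\begin{theorem}\label{T:main}
Let $\ell$ satisfy Assumption~\ref{ass}. In any model, let $\mu_1,\mu_2$ be priors with the same estimate $x$, and let $\mu_2$ be log-concave relative to $\mu_1$. Then $m(\mu_2)\le m(\mu_1)$, and \eqref{E:comp} holds for all $c>0$ and $T\in\T\cup\{\infty\}$, with the convention $0/0=0$.
\end{theorem}

\begin{proof}
If $m(\mu_2)=0$, then $R(\mu_2,x)=0$, so $v_T(\mu_2)=0$ and there is nothing to prove. Let $m(\mu_2)>0$; then $m(\mu_1)>0$ as well. Whenever both measures are defined, the density of $\Lambda_2(t,p)$ with respect to $\Lambda_1(t,p)$ has the form $\exp\{a+bh-K(h)\}$. Its upper level sets are intervals, so $\Lambda_2(t,p)\preceq\Lambda_1(t,p)$ by Lemma~\ref{L:cut}. The case $t=0$, $p=1/2$, $\gamma=-1$ gives $m(\mu_2)\le m(\mu_1)$. If $\mu_2$ has compact support, Proposition~\ref{P:comp} finishes the proof.

In general, for $\eps\in(0,1)$ we remove the lowest fraction $\eps$ of $\varphi^-\mu_2$ and the highest fraction $\eps$ of $\varphi^+\mu_2$. That is, we choose quantiles $a_\eps\in I_-$ and $b_\eps\in I_+$, and a function $r_\eps:I\to[0,1]$ equal to $1$ on $(a_\eps,b_\eps)$ and to $0$ outside $[a_\eps,b_\eps]$, such that
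\[
\int\varphi^\pm r_\eps\ud\mu_2=(1-\eps)\int\varphi^\pm\ud\mu_2 .
\]
The measure $r_\eps\mu_2$ has compact support and estimate $x$. It is log-concave relative to $\mu_1$, because $-\log r_\eps$ is a convex function of $h$. By the compact case and homogeneity,
\[
(1-\eps)\frac{m(\mu_2)}{m(\mu_1)}\,v_T(\mu_1)\le v_T(r_\eps\mu_2)\le C_T(\mu_2)-R(r_\eps\mu_2,x),
\]
where the last step uses $C_T(r_\eps\mu_2)\le C_T(\mu_2)$. As $\eps\downarrow0$ we have $r_\eps\to1$ in $\mu_2$-measure, and so $R(r_\eps\mu_2,x)\to R(\mu_2,x)$. This proves \eqref{E:comp}.
\end{proof}

\begin{corollary}\label{C:time}{\bf (Contraction in time.)}
For every model, prior, cost $c$ and horizon $T$, and for $t_1\le t_2$, we have
\[
v_T(t_2,x)\ \ge\ \frac{m(t_2,x)}{m(t_1,x)}\;v_T(t_1,x)\ \ge\ v_T(t_1,x)
\]
whenever these quantities are defined. In particular, the continuation region contracts.
\end{corollary}

\begin{proof}
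The density of $\mu_{t_2,y_2}$ with respect to $\mu_{t_1,y_1}$ is proportional to $\exp\{(y_2-y_1)h-(t_2-t_1)B(h)\}$. Since $B$ is convex, Theorem~\ref{T:main} applies.
\end{proof}

Since $v_T$ is non-increasing in $T$, contraction also holds under a fixed deadline $T$, for which the value function is $v_{T-t}(t,x)$.

\begin{remark}
The factor $m(t_2,x)/m(t_1,x)$ cannot be lowered, even for the quadratic loss in the Wiener model. Let $\mu$ be uniform on $\{-1,0,1\}$, and let $p_t:=\mu_{t,0}(\{-1,1\})$, a strictly decreasing function of $t$. Then $m(t,0)=2p_t$, while $v_\infty(t,0)\to-p_t$ as $c\downarrow0$. Hence $v_\infty(t_2,0)/v_\infty(t_1,0)\to m(t_2,0)/m(t_1,0)$.
\end{remark}

The next result extends \cite[Corollary 5.3]{EKV} to our class of losses and models.

\begin{corollary}{\bf (Bounds by two-point priors.)}
Let $u_-\in I_-$ and $u_+\in I_+$, and let $\nu$ be the prior on $\{u_-,u_+\}$ with estimate $x$. Let $\mu$ be any prior with estimate $x$.
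\begin{itemize}
\item[(i)] If $\mu([u_-,u_+])=1$, then $v_T(\mu)\ge v_T(\nu)$.
\item[(ii)] If $\mu((u_-,u_+))=0$, then $v_T(\mu)\le v_T(\nu)$.
\end{itemize}
\end{corollary}

\begin{proof}
The case $m(\mu)=0$ occurs only in (i), and is trivial. By \eqref{E:cone}, every $\gamma\in\V$ satisfies
\[
\gamma\le\frac{\gamma(u_+)}{|\varphi(u_+)|}\,\varphi^++\frac{\gamma(u_-)}{|\varphi(u_-)|}\,\varphi^-\qquad\text{on }[u_-,u_+],
\]
with equality at $u_\pm$ and with the reverse inequality outside $(u_-,u_+)$. The right-hand side has the same integral under all normalized posteriors with a given value of $\pi$. Hence Proposition~\ref{P:comp} applies, with $(\mu_1,\mu_2)=(\nu,\mu)$ in (i) and $(\mu_1,\mu_2)=(\mu,\nu)$ in (ii).
\end{proof}

\begin{corollary}{\bf (A deadline for log-concave priors.)}
Consider the Wiener model. With $\xi$ standard normal, put $g(t):=\min_d\E[\ell(t^{-1/2}\xi-d)]$, and let $t_*$ minimize $g(t)+ct$ over $t>0$. If $\mu$ has a log-concave density, then it is optimal to stop at every state $(t,y)$ with $t\ge t_*$.
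\end{corollary}

\begin{proof}
By Assumption~\ref{ass}, $\ell$ grows at most exponentially, so normal laws are priors. Let $x$ be an estimate of $\mu_{t,y}$, and let $\nu$ be a normal law with variance $1/t_*$ and estimate $x$. Under the prior $\nu$, the posterior at time $\tau$ is normal with variance $1/(t_*+\tau)$. Every rule therefore costs at least $\E[g(t_*+\tau)+c\tau]\ge g(t_*)$, and so $v_T(\nu)=0$. For $t\ge t_*$ the measure $\mu_{t,y}$ is log-concave relative to $\nu$, and Theorem~\ref{T:main} gives $v_T(\mu_{t,y})=0$.
\end{proof}

For $\ell(z)=|z|^p$ with $p\ge1$, the deadline is
\[
t_*=\Big(\frac{p\,\E|\xi|^p}{2c}\Big)^{2/(p+2)} .
\]
It cannot be improved, since a normal prior with variance $\sigma^2$ has the optimal stopping time $(t_*-\sigma^{-2})^+$.

\section{Necessity of log-concavity}\label{sec5}

We now drop Assumption~\ref{ass}. By a \emph{branch} we mean a convex function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0)=0$ that is differentiable, with $\rho'>0$, on $(0,\infty)$. We put $\rho:=0$ on $(-\infty,0)$, and write
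\[
F_u(d):=\frac{\rho(u)-\rho(u-d)}{\rho'(u)},\qquad e_k(d):=\frac{1-e^{-kd}}{k}\qquad(u,k>0,\ d\in\R).
\]
By convexity, $F_u(d)\le d$.

\subsection{Three-point priors}

Both counterexamples use a prior with three atoms $u_1<0<u_2<u_3$. If $\rho'$ is not log-concave, we can arrange that revising the estimate pays better at $u_2$ than at $u_3$. And as time passes with the estimate held fixed, mass moves from $u_3$ to $u_2$. The next two lemmas make these statements precise.

\begin{lemma}\label{L:bad}
If $\rho'$ is not log-concave on $(0,\infty)$, there exist $k>0$ and $0<d_0<u_2<u_3$ such that
\[
F_{u_3}(d)\le e_k(d)\quad\text{for all }d\ge0,\qquad\text{and}\qquad F_{u_2}(d_0)>e_k(d_0).
\]
\end{lemma}

\begin{proof}
The function $\log\rho'$ is continuous, non-decreasing and not concave. So there are $0<z_0<z_1<z_2$ such that its chord over $[z_0,z_1]$ has smaller slope than its chord over $[z_1,z_2]$. Let $k_0\ge0$ be the infimum of the slopes of its chords within $(0,z_1]$, and put $\chi_k(z):=\log\rho'(z)-kz$. Then $\chi_{k_0}$ is non-decreasing on $(0,z_1]$, and $\chi_{k_0}(z_1)<\chi_{k_0}(z_2)$. We may thus fix $k>k_0$ with
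\[
\sup_{(0,z_1]}\chi_k\le\chi_{k_0}(z_1)<\chi_k(z_2).
\]
The maximum of $\chi_k$ over $(0,z_2]$ is attained at some $u_3>z_1$. Hence $\rho'(u_3-s)/\rho'(u_3)\le e^{-ks}$ for $0<s<u_3$, and integration gives the first claim.

Since $k>k_0$, there are $0<z<z'\le z_1$ with $\chi_k(z)>\chi_k(z')$. Let $u_2$ be the smallest minimizer of $\chi_k$ on $[z,z']$, and let $d_0:=u_2-z>0$. Then $\rho'(u_2-s)/\rho'(u_2)>e^{-ks}$ for $0<s\le d_0$, which gives the second claim.
\end{proof}

\begin{lemma}\label{L:three}
In any model, let $\mu$ have support $\{u_1,u_2,u_3\}$, where $u_1<u_2<u_3$ and $\psi(u_1)<0<\psi(u_2)$. As $t\to\infty$, the posterior at time $t$ with estimate $0$ converges to the prior on $\{u_1,u_2\}$ with estimate $0$.
\end{lemma}

\begin{proof}
This posterior exists by Lemma~\ref{L:pi}; denote its weights by $w_i(t)$. Put $h_i:=h(u_i)$, and write $h_2=sh_1+(1-s)h_3$ with $s\in(0,1)$. By \eqref{E:post} and the strict convexity of $B$,
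\[
\frac{w_1(t)^s\,w_3(t)^{1-s}}{w_2(t)}=\text{const}\cdot\exp\big\{-t\big(sB(h_1)+(1-s)B(h_3)-B(h_2)\big)\big\}\longrightarrow0 .
\]
By \eqref{E:est} we have $w_1|\psi(u_1)|\ge(1-w_1)\psi(u_2)$, so $w_1(t)$ stays away from zero. Hence $w_3(t)\to0$, and \eqref{E:est} identifies the limit.
\end{proof}

\subsection{The Wiener model}

Call a loss function $\ell$ an \emph{extension} of the branch $\rho$ if $\ell=\rho$ on $[0,\infty)$ and $\ell$ satisfies the condition of Assumption~\ref{ass} on $(-\infty,\alpha)$.

\begin{theorem}\label{T:wiener}
Consider the Wiener model with $T=\infty$, and let $\rho$ be a branch. The continuation region contracts for every extension of $\rho$, every prior and every $c>0$ if and only if $\rho'$ is log-concave on $(0,\infty)$.
\end{theorem}

\begin{proof}
Sufficiency is contained in Corollary~\ref{C:time}. Suppose that $\rho'$ is not log-concave. Take $k,d_0,u_2,u_3$ from Lemma~\ref{L:bad}, and write $F_i:=F_{u_i}$. Fix $\kappa\in(0,k)$ so close to $k$ that $F_2(d_0)>e_\kappa(d_0)$. Put $a:=1/(4\kappa)$ and
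\[
q(d):=\begin{cases}d,&d\ge0,\\ d+d^2/(2a),&-a\le d\le0,\\ -a/2,&d\le-a,\end{cases}
\qquad\qquad j(z):=z-1-\log z .
\]
For $z>0$, elementary calculus gives
\begin{equation}\label{E:dual}
\max_{s\in\R}\big(z\,e_\kappa(s)-s\big)=j(z)/\kappa,\qquad\text{attained where }e^{\kappa s}=z .
\end{equation}

\smallskip\noindent
\emph{Step 1: An inequality.} We claim that there are $\theta\in(0,1)$ and $A<\infty$ such that
\begin{equation}\label{E:point}
-q(d)+\theta z_2F_2(d)+(1-\theta)z_3F_3(d)\ \le\ j(z_3)/\kappa+A\,z_3\,j(z_2/z_3)
\end{equation}
for all $d\in[-a,u_3]$ and $z_2,z_3>0$. Write $\bar F:=\theta F_2+(1-\theta)F_3$. For $0\le d\le u_3$ we have $F_2(d)\le d\le e_k(d)+kd^2/2$, and so
\[
\bar F(d)\le e_k(d)+\tfrac12\theta kd^2,\qquad\text{while}\qquad e_\kappa(d)-e_k(d)\ge\tfrac12(k-\kappa)e^{-ku_3}d^2 .
\]
For $-a\le d\le0$ we have $|q(d)|\le|d|\le1/(4\kappa)$, and so
\[
e_\kappa(q(d))\ge q(d)-\kappa q(d)^2\ge d+\kappa d^2\ge\bar F(d)+\kappa d^2 .
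\]
We can therefore fix small $\theta,\eps>0$ such that
\[
\bar F(d)+\eps d^2\le e_\kappa(q(d)),\qquad -a\le d\le u_3 .
\]
On this interval $|F_2(d)|$ is at most a constant multiple of $|d|$. Since $j(w)\ge\frac18\min\{(w-1)^2,|w-1|\}$, there is a constant $A$ with
\[
\theta(w-1)F_2(d)\le\eps d^2+A\,j(w),\qquad w>0,\quad -a\le d\le u_3 .
\]
With $w=z_2/z_3$, the left-hand side of \eqref{E:point} equals $-q(d)+z_3[\bar F(d)+\theta(w-1)F_2(d)]$. It is thus at most $z_3e_\kappa(q(d))-q(d)+Az_3j(w)$, and \eqref{E:dual} gives \eqref{E:point}.

\smallskip\noindent
\emph{Step 2: The example.} Let $n>a$ be large. Define $\ell:=\rho$ on $[0,\infty)$ and
\[
\ell(z):=\frac{q(-z-n)+a/2}{n},\qquad z\le0 .
\]
This loss function has zero set $[a-n,0]$, and $|\ell'|$ is positive and concave on $(-\infty,a-n)$. It is thus an extension of $\rho$. Put
\[
u_1:=-n,\qquad c:=\frac{(n+u_3)^2}{2\kappa n},\qquad
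\lambda:=n\,\delta_{u_1}+\frac{\theta}{\rho'(u_2)}\,\delta_{u_2}+\frac{1-\theta}{\rho'(u_3)}\,\delta_{u_3},
\]
and let the prior be proportional to $\lambda$. Since $\ell'(u_1)=-1/n$, it has estimate $x=0$.

Write $\E_i:=\E_{u_i}$ and $Z_i:=L_{u_i}/L_{u_1}$. Optional sampling gives Wald's identity
\begin{equation}\label{E:wald}
\E_i\big[j\big(Z_{i'}(\tau)/Z_i(\tau)\big)\big]=\tfrac12(u_{i'}-u_i)^2\,\E_i[\tau],
\end{equation}
provided that $\tau$ is bounded, or is the exit time of $Z_{i'}/Z_i$ from an interval with endpoints in $(0,\infty)$.

\smallskip\noindent
\emph{Step 3: Stopping is optimal at time $0$.} By Lemma~\ref{L:grid}(ii), we need only consider bounded $\tau$. We may also assume $D\in[-a,u_3]$, since projecting $D$ onto this interval does not increase the loss at any atom. For $d$ in this interval we have $nf_d(u_1)=-q(d)$, and $f_d(u_i)\le\rho'(u_i)F_i(d)$ for $i=2,3$. By \eqref{E:point} and \eqref{E:wald},
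\begin{align*}
\int\E_u[f_D(u)]\,\lambda(\vd u)
&\le\E_1\big[-q(D)+\theta Z_2(\tau)F_2(D)+(1-\theta)Z_3(\tau)F_3(D)\big]\\
&\le\frac1\kappa\,\E_1\big[j(Z_3(\tau))\big]+A\,\E_3\big[j\big(Z_2(\tau)/Z_3(\tau)\big)\big]\\
&=cn\,\E_1[\tau]+\tfrac12A(u_3-u_2)^2\,\E_3[\tau].
\end{align*}
The constants $A$ and $\theta$ do not depend on $n$, whereas $c\to\infty$ as $n\to\infty$. For large $n$, the last expression is therefore at most $c\int\E_u[\tau]\,\lambda(\vd u)$. Hence $v_\infty(0,0)=0$.

\smallskip\noindent
\emph{Step 4: Stopping is not optimal at large times.} Let $z_0:=e^{\kappa d_0}$. By \eqref{E:dual} and the choice of $\kappa$,
\[
z_0F_2(d_0)-d_0>j(z_0)/\kappa .
\]
Let $\tau$ be the exit time of $Z_2$ from $(1-\eta,z_0)$, where $0<\eta<1$. Put $D:=d_0$ if the exit is at $z_0$, and $D:=0$ otherwise. Under $\PP_{u_1}$, the exit is at $z_0$ with probability $p=\eta/(z_0-1+\eta)$. Since $j(1-\eta)=O(\eta^2)$, we can fix $\eta$, independently of $n$, such that
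\[
S:=p\,\big(z_0F_2(d_0)-d_0\big)>M/\kappa,\qquad\text{where}\quad M:=p\,j(z_0)+(1-p)\,j(1-\eta).
\]
For the measure $\lambda':=n\,\delta_{u_1}+\delta_{u_2}/\rho'(u_2)$ we have $\int\E_u[f_D(u)]\,\lambda'(\vd u)=S$. By \eqref{E:wald}, $\E_1[\tau]=2M/(n+u_2)^2$, and $\E_2[\tau]=\E_1[Z_2(\tau)\tau]\le z_0\E_1[\tau]$. Thus
\[
c\int\E_u[\tau]\,\lambda'(\vd u)\le\frac{M}{\kappa}\cdot\frac{(n+u_3)^2}{(n+u_2)^2}\Big(1+\frac{z_0}{n\rho'(u_2)}\Big),
\]
which is less than $S$ for large $n$.

Fix $n$ large enough for this and for Step 3. The rule $(\tau,D)$ has finite cost under each of the three drifts, so the integral in \eqref{E:gain} is a continuous function of the three weights. It is positive at $\lambda'$. By Lemma~\ref{L:three}, $v_\infty(t,0)<0$ for all large $t$, and the continuation region does not contract.
\end{proof}

\subsection{A fixed loss function}

In Theorem~\ref{T:wiener} the model was fixed, and half of the loss was at our disposal. We now fix the whole loss and let the model vary.

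\begin{theorem}\label{T:iff}
For a differentiable loss function $\ell$, the following are equivalent:
\begin{itemize}
\item[(i)] $\ell$ satisfies Assumption~\ref{ass};
\item[(ii)] $v_T(\cdot,x)$ is non-decreasing, for every model, prior, $c$, $T$ and $x$;
\item[(iii)] the continuation region contracts, for every model, prior, $c$ and $T$.
\end{itemize}
\end{theorem}

\begin{proof}
Corollary~\ref{C:time} shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that (i) fails. After a reflection and a translation of $\ell$, we may assume that $\beta=0$ and that $\psi=\ell'$ is not log-concave on $(0,\infty)$. We shall contradict (iii) using Bernoulli trials, $T=1$ and $x=0$.

Apply Lemma~\ref{L:bad} to the restriction of $\ell$ to $[0,\infty)$. For $i=2,3$, put $H_i(d):=f_d(u_i)/\psi(u_i)$. These concave functions agree with $F_{u_i}$ for $d\le u_2$, so $H_2(d_0)>H_3(d_0)$. Let
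\[
A:=\frac{H_3'(d_0)}{|\psi(\alpha-d_0)|}>0,\qquad M_i(\eps):=\max_d\big\{H_i(d)-A\,\ell(\alpha-\eps-d)\big\}.
\]
The functions $M_i$ are continuous, because $H_i(d)\to-\infty$ as $|d|\to\infty$. By the choice of $A$, the maximum defining $M_3(0)$ is attained at $d_0$. Hence $M_2(0)>M_3(0)$.

For $\eps>0$, put $u_1:=\alpha-\eps$ and $b:=|\psi(u_1)|>0$. Then $\ell(u_1)\le\eps b$, and $b\to0$ as $\eps\downarrow0$. For $i=2,3$, the prior $\nu_i$ proportional to $\delta_{u_1}+(b/\psi(u_i))\,\delta_{u_i}$ has estimate $0$.

Given a prior $\nu$ on $\{u_1,u_2,u_3\}$ and success probabilities $p=(p_1,p_2,p_3)\in[0,1]^3$ at these points, define
\[
G(\nu,p):=\max_d\int f_d\,p\ud\nu+\max_d\int f_d\,(1-p)\ud\nu .
\]
Both maxima can be taken over $[u_1,u_3]$, so $G$ is continuous. If $\nu$ has estimate $0$, then $G(\nu,p)$ is the reduction in Bayes risk brought by one trial, and $v_1(\nu)=\min\{0,\,c-G(\nu,p)\}$. For small $\eps$ and $p=(Ab,1,1)$, we compute
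\[
\Big(1+\frac b{\psi(u_i)}\Big)G(\nu_i,p)=\big(Ab\,\ell(u_1)+bM_i(\eps)\big)+(1-Ab)\,\ell(u_1)=\ell(u_1)+bM_i(\eps).
\]
Thus $G(\nu_i,p)/b\to M_i(0)$ as $\eps\downarrow0$, and we can fix $\eps$ with $G(\nu_2,p)>G(\nu_3,p)$.

By continuity, there are $0<p_1<p_2<p_3<1$, $\theta\in(0,1)$ and $c>0$ such that $\mu:=\theta\nu_2+(1-\theta)\nu_3$ satisfies
\[
G(\mu,p)<c<G(\nu_2,p).
\]
These success probabilities arise from a model: let $Y$ count the heads of a fair coin under $\Q$, and choose a continuous, strictly increasing $h$ with $h(u_i)=\log(p_i/(1-p_i))$. For the prior $\mu$ we have $v_1(0,0)=0$. By Lemma~\ref{L:three}, $v_1(t,0)<0$ for all large $t$.
\end{proof}

\begin{remark}
The two theorems leave one question open: for which individual losses does the continuation region contract for all priors and costs, when only the Wiener model with $T=\infty$ is considered? Assumption~\ref{ass} is sufficient, and convexity is not. We do not claim that the assumption is necessary in this narrower sense.
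\end{remark}

\section{A two-dimensional drift}\label{sec6}

We close by showing that the restriction to a scalar parameter cannot be removed. Let $X$ and $W$ in \eqref{E:Y} take values in $\R^2$, and let $\ell(z)=|z|^2$. The Bayes estimate is the posterior mean $\widehat X$, and $v_\infty(t,x)$ is defined as before.

\begin{proposition}
Let $\mu$ be uniform on the four points $(\pm a,0)$ and $(0,\pm1)$, where $a>1$ and $a^4/2\le c<1$. Then $v_\infty(0,0)=0$, but $v_\infty(t,0)<0$ for all large $t$.
\end{proposition}

\begin{proof}
For $\theta\in\R^2$ we have
\[
\int e^{\theta\cdot u}\mu(\vd u)=\cosh\frac{a\theta_1+\theta_2}2\,\cosh\frac{a\theta_1-\theta_2}2\le e^{a^2|\theta|^2/4}.
\]
Let $\tau$ be bounded, and let $\mathcal H$ be the relative entropy of the posterior at time $\tau$ with respect to $\mu$. By the variational inequality for relative entropy,
\[
\mathcal H\ge\sup_\theta\big\{\theta\cdot\widehat X(\tau)-a^2|\theta|^2/4\big\}=|\widehat X(\tau)|^2/a^2 .
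\]
Put $L_u(t):=\exp\{u\cdot Y(t)-|u|^2t/2\}$ and $\bar L:=\int L_u(\tau)\,\mu(\vd u)$. Then $\E[\log\bar L]=\E^{\Q}[\bar L\log\bar L]\ge0$, and so
\[
\E[\mathcal H]=\E\big[\log L_X(\tau)-\log\bar L\big]\le\tfrac12\,\E\big[|X|^2\tau\big]\le\tfrac12a^2\,\E[\tau].
\]
The reduction in Bayes risk obtained by observing until $\tau$ is therefore $\E|\widehat X(\tau)|^2\le\frac12a^4\E[\tau]\le c\,\E[\tau]$. As in Lemma~\ref{L:grid}(ii), bounded stopping times suffice, so $v_\infty(0,0)=0$.

The posterior $\mu_{t,0}$ has mean $0$. Since $a>1$, it converges as $t\to\infty$ to the uniform law on $(0,\pm1)$. Under that law, observing for a time $s$ and announcing $(0,\tanh Y_2(s))$ reduces the expected loss by $\E[\tanh^2Y_2(s)]=s+o(s)$. This exceeds $cs$ for small $s$. The same rule then improves on stopping under $\mu_{t,0}$, for all large $t$.
\end{proof}

\end{document}
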